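\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qstn}[thm]{Open question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\VC}{\mathcal{V}}
\newcommand{\WC}{\mathcal{W}}
\newcommand{\XC}{\mathcal{X}}
\newcommand{\supp}{\underline}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\sgn}{sgn}

\makeatletter
\def\unbfootnote{\gdef\@thefnmark{}\@footnotetext}
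\makeatother

\begin{document}

\title{On Painting, Farkas, and Vector Axioms for Infinite Oriented Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\unbfootnote{2020 \textit{Mathematics Subject Classification}. Primary 05B35; Secondary 05C63, 52C40}
\unbfootnote{\textit{Keywords}. Infinite oriented matroids, Farkas Lemma, painting property, vector axioms, wild matroids}

\begin{abstract}
Does the 4-painting property of the signed circuits and cocircuits of an infinite matroid force the Farkas Lemma to hold in all of its minors? We settle this question of Bowler, Hochst\"attler, and Kaspar. The answer is ``yes'' for tame matroids and ``no'' in general: there is a countable matroid that can be oriented so as to have the 4-painting property, although each of its orientations violates signed circuit elimination in one fixed contraction. We also confirm their conjecture that wild orientable matroids exist, even with the Farkas Lemma holding in all minors. Moreover, we show that cryptomorphism and duality can both be retained if vectors take the place of circuits. The resulting class is closed under minors and contains all finitary and cofinitary oriented matroids.
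\end{abstract}

\section{Introduction}
The infinite matroids of Bruhn et al.\ \cite{BDKPW} have duals, minors, and several cryptomorphic axiom systems. One would like to have a theory of infinite oriented matroids with the same features. Orientations defined by orthogonality of signed circuits and cocircuits were studied by Hochst\"attler and Kaspar \cite{HK} and by Wenzel \cite{Wenzel}. Such orientations need not satisfy the Farkas Lemma, even if the matroid is finitary \cite[Section 5]{BJ}.

Bowler, Hochst\"attler, and Kaspar \cite{BHK} recently compared several ways of lifting the finite axioms and obtained two negative results. They found an orientation in which signed circuit elimination holds but is lost under contraction. They also introduced \emph{FP-oriented} matroids, in which the Farkas Lemma holds for the circuits and cocircuits of every reoriented minor, and showed that these form a proper subclass of the orthogonally oriented matroids. Between the two classes lies the \emph{4-painting property} (4P), which goes back to Minty \cite{Minty}. Orthogonality, strong elimination, and conformal decomposition are all derived from (4P) in \cite{BHK}. Whether (4P) is equivalent to the axiom (FA) defining FP-oriented matroids is left open there \cite[Question 5.12]{BHK}.

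We answer this question. The two axioms are equivalent for all \emph{tame} matroids, i.e.\ whenever circuits and cocircuits have finite intersections (Theorem~\ref{thm:tame}). In general they are not, and they do not even define the same class of underlying matroids. We construct a countable matroid $M$ and a set $G$ such that $M$ has an orientation with (4P), while \emph{every} orthogonal orientation of $M$ violates the elimination of a single element in $M/G$ (Theorem~\ref{thm:main}). This strengthens both of the negative results above: neither the stronger hypothesis (4P) nor a free choice of the orientation rescues elimination in minors or FP-orientability. The construction is explicit and needs no assumptions beyond ZFC. Its simplest instance is an FP-oriented matroid that is \emph{wild}, i.e.\ not tame (Theorem~\ref{thm:wild}). In particular, wild orthogonally oriented matroids exist, as conjectured in \cite[Section 6]{BHK}.

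On the positive side, we show that these difficulties disappear if one axiomatizes vectors instead of circuits. We lift the vector axioms to arbitrary ground sets and prove that they are cryptomorphic to the painting axiom and to the Farkas axiom of Bachem and Kern \cite{BK}, once the latter two are stated for arbitrary pairs of symmetric sets of signed subsets (Theorem~\ref{thm:crypto}). The class so defined is closed under duality and minors (Theorem~\ref{thm:dual}). It contains all FP-oriented matroids and also all finitary and cofinitary oriented matroids (Proposition~\ref{prop:finitary}). The Farkas axiom for vectors is considered in \cite[Remark 5.7]{BHK} and verified for one matroid of rank 2 in \cite[Example 5.38]{BHK}. The unsigned model for our cryptomorphism is the equivalence of elimination and painting due to Bowler and Carmesin \cite[Section 4]{BCdet}.

Section~\ref{sec:prelim} fixes notation and lists the known results that we use. The vector axioms are the subject of Section~\ref{sec:vector}, and tame matroids are treated in Section~\ref{sec:tame}. In Section~\ref{sec:wild}, we build a family of wild matroids with (4P), from which we select the counterexample in Section~\ref{sec:counter}. Section~\ref{sec:overview} summarizes how the classes are related.

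\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and Terminology}
Matroids are those of \cite{BDKPW}. For notions not explained here we refer to \cite{OM,Oxley}. We let $\NN=\{1,2,\ldots\}$ and write $X+e$ and $X-e$ for $X\cup\{e\}$ and $X\sm\{e\}$. A \emph{scrawl} is a union of circuits, and a \emph{coscrawl} is a union of cocircuits.

For $F\subseteq E$, let $\pm F=\{+e,-e\mid e\in F\}$. We regard a \emph{signed subset} of $E$ as a set $X\subseteq\pm E$ with $X\cap-X=\emptyset$. Its support is $\supp{X}$, and its sign at $e$ is $X(e)\in\{-1,0,1\}$. Two signed subsets $X,Y$ \emph{disagree} at $e$ if $X(e)Y(e)=-1$. They are \emph{orthogonal} if $X\cap Y$ and $X\cap-Y$ are both empty or both non-empty. The \emph{composition} of a well-ordered family of signed subsets takes at each element the first non-zero sign occurring there. A signed subset $Y$ that is orthogonal to all members of the family is orthogonal to the composition, as one sees from the first member whose support meets $\supp{Y}$.

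Let $\SC$ be a set of signed subsets. It is \emph{symmetric} if $\SC=-\SC$. We write $\SC^\perp$ for the set of signed subsets orthogonal to all members of $\SC$, and $\langle\SC\rangle$ for the set of signed subsets that are unions of members of $\SC$. Such a union is a special composition. For disjoint $G,R\subseteq E$, let
\[
 \SC/G\sm R=\{X\sm\pm G\mid X\in\SC,\ \supp{X}\cap R=\emptyset\}.
\]

A \emph{painting} is a pair $(A,x)$ with $x\in A\subseteq\pm E$ and $-x\notin A$. An element $e$ is \emph{green} if $A$ contains both $+e$ and $-e$, and \emph{red} if $A$ contains neither. A signed subset $X$ \emph{fits} $(A,x)$ if $x\in X\subseteq A$. Let
\[
 A^\circ=\{y\in\pm E\mid -y\notin A\}.
\]
Then $(A^\circ,x)$ is a painting in which red and green are interchanged, and $A^{\circ\circ}=A$. A signed subset is included in $A^\circ$ if and only if it is disjoint from $-A$.

\subsection{Orientations of Infinite Matroids}
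We recall the definitions of \cite{BHK} in this notation.

\begin{defn}
For a pair $\SC,\TC$ of symmetric sets of signed subsets, the \textbf{Farkas property} and the \textbf{4-painting property} are the following conditions.
\begin{enumerate}
\item[(FP)] Each element lies in the support of a positive member of exactly one of $\SC$ and $\TC$.
\item[(4P)] For each painting $(A,x)$, exactly one of the following holds: some member of $\SC$ fits $(A,x)$, or some member of $\TC$ fits $(A^\circ,x)$.
\end{enumerate}
\end{defn}

\begin{defn}
Let $\CC$ and $\CC^*$ consist of two opposite signings of each circuit and of each cocircuit of a matroid $M$, respectively. This pair is an \textbf{orthogonal orientation} if $\CC^*\subseteq\CC^\perp$, and a \textbf{4P-orientation} if it has (4P). It is an \textbf{FP-orientation} if it satisfies:
\begin{enumerate}
\item[(FA)] For each minor $N=M/G\sm R$, the members of $\CC/G\sm R$ supported on circuits of $N$ and the members of $\CC^*/R\sm G$ supported on cocircuits of $N$ form a pair all of whose reorientations have (FP).
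\end{enumerate}
\end{defn}

Let $(A,x)$ be a painting with green set $G$. A signed circuit $C$ fitting it is \emph{tight} if $\supp{C}\sm G$ is a circuit of $M/G$. Tight cocircuits are defined by applying this to $M^*$. We use the following known facts.
\begin{enumerate}
\item[(K1)] The circuits of $M/G$ are the minimal non-empty sets $C\sm G$, where $C$ is a circuit of $M$. The scrawls of $M/G$ are the sets $W\sm G$, where $W$ is a scrawl of $M$. A set is a scrawl if and only if it meets no cocircuit exactly once. Any two elements of a circuit form its intersection with some cocircuit. See \cite[Section 2]{BCex} and \cite[Section 2.2]{BHK}.
\item[(K2)] An orthogonal orientation of $M$ induces an orthogonal orientation of each minor, namely the pair described in (FA) \cite[Lemma 3.5 and Theorem 3.6]{BHK}.
\item[(K3)] Every FP-orientation has (4P) and induces FP-orientations of all minors. Every 4P-orientation is orthogonal and has the strong circuit elimination property \cite[Lemmas 5.9, 5.13, 5.15 and Theorem 5.21]{BHK}. We only need the following special case of elimination.
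\begin{enumerate}
\item[(E)] If $C,D\in\CC$ disagree at $e$ and $x\in C\cap D$, then there is a $C'\in\CC$ with $x\in C'\subseteq(C\cup D)\sm\{+e,-e\}$.
\end{enumerate}
\item[(K4)] A 4P-orientation satisfies (FA) provided that, whenever a signed circuit or cocircuit fits a painting, a tight one does \cite[Lemma 5.10]{BHK}.
\item[(K5)] Orthogonal orientations of finite matroids have (4P) \cite[Section 3.4]{OM}.
\end{enumerate}

\section{Vector Axioms}\label{sec:vector}
\subsection{Vector Systems}
To eliminate one element, one needs two vectors, one for each sign of that element. To eliminate a set $F$, we ask for one vector for each signing of $F$. This is analogous to the rule of cut for sets in multiple-conclusion logic \cite{SS}.

\begin{defn}
A set $\VC$ of signed subsets of $E$ is a \textbf{vector system} if it satisfies the following \textbf{vector axioms}.
\begin{enumerate}
\item[(V1)] $\VC$ is symmetric and contains $\emptyset$.
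\item[(V2)] $\VC$ is closed under composition of well-ordered families.
\item[(V3)] Let $F\subseteq E$, and let $\XC\subseteq\VC$ be a set whose members all contain $x\in\pm E$. Suppose that for each signed subset $T$ with support $F$ there is an $X\in\XC$ with $X\cap\pm F\subseteq T$. Then there is a $Z\in\VC$ with $x\in Z\subseteq(\bigcup\XC)\sm\pm F$.
\item[(VM)] Call a set independent if it includes no non-empty support of a member of $\VC$. Then each independent subset of a set $X\subseteq E$ extends to a maximal independent subset of $X$.
\end{enumerate}
\end{defn}

Axiom (VM) is the usual maximality axiom for infinite matroids and does not involve signs. The remaining axioms can be expressed in three ways.

\begin{thm}\label{thm:crypto}
The following statements about a set $\VC$ of signed subsets of $E$ are equivalent.
\begin{enumerate}
\item[(1)] $\VC$ satisfies (V1), (V2), and (V3).
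\item[(2)] $\VC=\langle\SC\rangle$ for a pair $\SC,\TC$ of symmetric sets that has (4P).
\item[(3)] $\VC=\langle\SC\rangle$ for a pair $\SC,\TC$ of symmetric sets such that all reorientations of all pairs $\SC/G\sm R$, $\TC/R\sm G$ have (FP).
\end{enumerate}
For every pair as in (2) or (3), we have $\langle\SC\rangle=\TC^\perp$ and $\langle\TC\rangle=\SC^\perp=\VC^\perp$. Moreover, $\VC,\VC^\perp$ is such a pair.
\end{thm}
\begin{proof}
Choosing a painting amounts to choosing the green set $G$, the red set $R$, a reorientation of the remaining elements, and one of these elements. So (2) and (3) impose the same condition on $\SC,\TC$.

Assume (2). If $X\in\SC$ and $Y\in\TC$ both contain $x$ and disagree nowhere, then both alternatives of (4P) hold for $(X,x)$. By symmetry it follows that $\SC\subseteq\TC^\perp$, and hence $\langle\SC\rangle\subseteq\TC^\perp$. Conversely, if $x\in X\in\TC^\perp$, then no member of $\TC$ fits $(X^\circ,x)$, so some member of $\SC$ fits $(X,x)$. Thus $\VC=\TC^\perp$, which gives (V1) and (V2). In the same way, $\langle\TC\rangle=\SC^\perp=\VC^\perp$.

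Now let $F,\XC,x$ be as in (V3), and let $A=(\bigcup\XC)\sm\pm F$. The hypothesis of (V3) implies $\XC\ne\emptyset$ and $x\notin\pm F$, so $(A,x)$ is a painting. Suppose that $Y\in\TC$ fits $(A^\circ,x)$. Extend $Y\cap\pm F$ to a signing $T$ of $F$ and choose $X\in\XC$ with $X\cap\pm F\subseteq T$. Then $X$ and $Y$ share $x$ and disagree nowhere, a contradiction. So a member of $\SC$ fits $(A,x)$, and (1) holds.

Assume (1). By (V2) we have $\langle\VC\rangle=\VC$, so it suffices to prove (4P) for $\VC,\VC^\perp$. The two alternatives exclude each other. Suppose that no member of $\VC$ fits $(A,x)$. By (V3), there is a signing $T$ of the red set such that no member of $\VC$ fits $(A',x)$, where $A'=A\cup T$. Let $Z\in\VC$ be a composition of all members of $\VC$ that are included in $A'$, and put
\[
 Y=\{y\in A'\sm Z\mid -y\notin A'\}.
\]
Then $Y$ fits $(A^\circ,x)$. If $Y\notin\VC^\perp$, then by (V1) some $X\in\VC$ shares an element $y$ with $Y$ and disagrees with $Y$ nowhere. Since $A'$ has no red elements, each element outside $\supp{Z}$ is green or lies in $\supp{Y}$. Hence the composition $Z\circ X\in\VC$ is included in $A'$. But it contains $y$, while $Z$ contains neither $y$ nor $-y$. This contradicts the choice of $Z$.
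\end{proof}

For finite $E$, condition (3) is the definition of an oriented matroid in \cite[Definition 5.8]{BK}. So the vector systems on finite sets are the sets of vectors of ordinary oriented matroids.

\subsection{Duals, Minors, and Examples of Vector Systems}

\begin{thm}\label{thm:dual}
Let $\VC$ be a vector system and $\WC=\VC^\perp$.
\begin{enumerate}
\item[(1)] The supports of the members of $\VC$ and of $\WC$ are the scrawls and the coscrawls of a matroid $M$. The members supported on circuits and cocircuits form an orthogonal orientation of $M$.
\item[(2)] $\WC$ is a vector system with underlying matroid $M^*$, and $\WC^\perp=\VC$.
\item[(3)] $\VC/G\sm R$ is a vector system with underlying matroid $M/G\sm R$, and $(\VC/G\sm R)^\perp=\WC/R\sm G$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:crypto}, the pair $\VC,\WC$ has (4P), the set $\WC$ satisfies (V1)--(V3), and $\WC^\perp=\VC$.

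By the scrawl axioms \cite[Section 2.2]{BCex}, a family of sets is the family of scrawls of a matroid if it is closed under unions, satisfies the maximality axiom, and has the following property. Whenever $W$ and $W_f$ $(f\in F\subseteq W)$ are members with $W_f\cap F=\{f\}$ and $e\in W\sm\bigcup_f W_f$, some member contains $e$ and is included in $H=(W\cup\bigcup_f W_f)\sm F$. For the supports of $\VC$, the first two conditions follow from (V2) and (VM). For the third, paint $H-e$ green and $E\sm H$ red. If the second alternative of (4P) held, the support of a witness would meet each $W_f$ at most in $f$. It would therefore avoid $F$ and meet $W$ exactly in $e$, which is impossible. So the first alternative holds, and we obtain $M$.

The supports of $\WC$ are coscrawls by (K1). Given a cocircuit $U$ and $e\in U$, paint $U-e$ red and $E\sm U$ green. Then (4P) yields a member of $\WC$ whose support is a non-empty subset of $U$, and hence is $U$. By (V2), all coscrawls occur. Two members of $\VC$ supported on the same circuit are equal or opposite, because any two elements of this circuit form its intersection with a cocircuit. The same applies to $\WC$. This proves (1) and (2).

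The pair $\VC/G\sm R$, $\WC/R\sm G$ inherits (4P), and both sets inherit (V2). So (3) follows from Theorem~\ref{thm:crypto} and (K1).
\end{proof}

\begin{prop}\label{prop:finitary}
Let $\CC,\CC^*$ be an orthogonal orientation of $M$. If it has (4P), or if $M$ is finitary or cofinitary, then it arises from a vector system.
\end{prop}
\begin{proof}
In the first case, $\langle\CC\rangle$ is a vector system by Theorem~\ref{thm:crypto}. By duality, it remains to show that $\CC,\CC^\perp$ has (4P) if $M$ is finitary. Suppose that no signed circuit fits $(A,x)$. In the compact space $\{-1,0,1\}^E$, fitting $(A^\circ,x)$ is a closed condition, and so is being orthogonal to a given finite circuit. By (K5), any finitely many of these conditions are met by a signed cocircuit of a finite restriction of $M$. Hence some member of $\CC^\perp$ fits $(A^\circ,x)$.
\end{proof}

Vector systems cannot be described in terms of their signed circuits alone, as the next example shows.

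\begin{exmp}
Orient the uniform matroid $M$ of rank 2 on $\ZZ$ by signing each triple $i<j<k$ with $\pm(+,-,+)$. This orientation is due to Kaspar \cite[Section 5]{BJ}. The set $\WC=\CC^\perp$ is a vector system on $M^*$ and contains the all-positive signed subset $\mathbf 1$. No non-empty proper subset $Y$ of $\mathbf 1$ lies in $\WC$: if $Y(i)=1$ and $Y(j)=0$, then $Y$ is not orthogonal to a triple that contains $i$ and has middle element $j$. Hence $\WC\sm\{\mathbf 1,-\mathbf 1\}$ still satisfies (V2). It satisfies (V3) because eliminating a non-empty set never produces $\pm\mathbf 1$. So it is a second vector system with the same signed circuits as $\WC$.
\end{exmp}

\section{Painting Yields the Farkas Axiom for Tame Matroids}\label{sec:tame}
We return to circuits and cocircuits. To find a tight circuit, we first minimize its support outside the green set by Zorn's Lemma, as Bowler and Carmesin do for unsigned tame matroids in \cite[Section 4]{BCdet}. With signs, it is no longer evident that a minimal choice is tight. This is where the following lemma is needed.

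\begin{lem}\label{lem:rank2}
If a tame matroid $M$ has a 4P-orientation, then each contraction $N=M/F$ of rank 2 has only finitely many cocircuits.
\end{lem}
\begin{proof}
We may assume that $N$ has no loops. Its cocircuits are the complements of its parallel classes, and they are also the cocircuits of $M$ that avoid $F$. Two of them cover $E(N)$, so each circuit of $M$ meets $E(N)$ in a finite set.

Suppose that $U_1,U_2,\ldots$ are signed cocircuits of $N$ with distinct supports. Let $Y$ be a cluster point of this sequence in $\{-1,0,1\}^{E(N)}$. Each element is missed by at most one $U_i$, so $\supp{Y}=E(N)$. Let $x\in Y$. A signed circuit $C$ of $M$ cannot fit $(Y\cup\pm F,x)$, since it would not be orthogonal to a $U_i$ that coincides with $Y$ on $\supp{C}\cap E(N)$. By (4P), $Y$ is therefore a union of signed cocircuits of $N$.

Choose two distinct such cocircuits $U',U''\subseteq Y$, and elements $p'\notin\supp{U'}$ and $p''\notin\supp{U''}$ of $N$. Choose a $U_i$ that coincides with $Y$ at $p'$ and $p''$, and an element $q\notin\supp{U_i}$ of $N$. Then $\{p',p'',q\}$ is a circuit of $N$. Let $D$ be its signing with $D(q)=Y(q)$. Orthogonality to $U'$ and $U''$ gives $D(p'')=-Y(p'')$ and $D(p')=-Y(p')$. So $D$ is not orthogonal to $U_i$, a contradiction.
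\end{proof}

\begin{thm}\label{thm:tame}
For tame matroids, (4P) and (FA) are equivalent.
\end{thm}
\begin{proof}
Let $M$ be tame and equipped with a 4P-orientation. By (K3), (K4), and duality, it suffices to find a tight circuit for each painting $(A,x)$ that is fitted by some signed circuit $C_0$. Let $x\in\{+e,-e\}$, let $G$ be the green set, and write $A_S=A\cap\pm(S\cup G)$. Call a set $S$ with $e\in S\subseteq\supp{C_0}\sm G$ \emph{feasible} if some signed circuit fits $(A_S,x)$.

The intersection $S'$ of a non-empty chain of feasible sets is feasible. Otherwise, some signed cocircuit $U$ fits $(A_{S'}^\circ,x)$. Since $\supp{U}\cap\supp{C_0}$ is finite, some $S$ in the chain satisfies $S\cap\supp{U}=S'\cap\supp{U}$. A circuit fitting $(A_S,x)$ is then not orthogonal to $U$. So there is a minimal feasible set $S$. Let $C$ fit $(A_S,x)$; then $\supp{C}\sm G=S$.

Suppose that $C$ is not tight. As $S$ is a scrawl of $M/G$, there are an $f\in S-e$ and a circuit of $M$ through $e$ inside $(S-f)\cup G$. Extend $\supp{C}-e$ to a base $B$ of $M|(S\cup G)$. The set $B-f$ does not span $e$, so it fails to span some element $g\ne e$ of that circuit. Then $g\notin B$, and $B-f+g$ is a base of $M|(S\cup G)$. Thus $X=B+e+g$ includes a circuit that contains $e$ but not $f$. Since $M|X$ has corank 2, Lemma~\ref{lem:rank2} applied to $M^*$ shows that $X$ includes only finitely many circuits.

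Among the signed circuits $D$ with $x\in D$, $\supp{D}\subseteq X$, and $S\not\subseteq\supp{D}$, choose one for which the set of elements of $S$ where $D$ disagrees with $C$ is minimal. This set is empty, since eliminating one of its elements between $C$ and $D$ by (E) would give a better choice. Hence $D$ fits $(A,x)$, and $\supp{D}\sm G$ is a feasible proper subset of $S$, a contradiction.
\end{proof}

\section{Wild Matroids with the Painting Property}\label{sec:wild}
The matroids of this section are infinite relatives of spikes. Apart from optional circuit-hyperplanes, they arise from a direct sum of uniform matroids $U_{r,2r}$ by applying first $M\mapsto M^+$ and then $M\mapsto M^-$, the operations with which Bowler and Carmesin \cite{BCwild} constructed the first wild matroids. On each summand we use the signs of an alternating oriented matroid \cite{BL}. The counting arguments within one summand are close to the Gantmakher--Krein theory of sign variation; see Karp \cite{Karp}.

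\subsection{Petals and Sign Functions}
Fix a countably infinite index set $P$ and numbers $r_n\in\NN$ for $n\in P$. Let $E$ be the disjoint union of the \emph{petals} $E_n$, where $E_n$ is a copy of $\{1,\ldots,2r_n\}$. For $X\subseteq E$, we write $X_n=X\cap E_n$.

A set $B$ is \emph{balanced} if $|B_n|=r_n$ for all $n$. Its \emph{coordinates} are the elements $b_{n,1}<\dots<b_{n,r_n}$ of the sets $B_n$. We order the set $\Omega$ of balanced sets coordinatewise. Equivalently, $B\le B'$ if and only if
\[
 |B_n\cap[1,i]|\ge|B'_n\cap[1,i]|\quad\text{for all $n$ and $i$.}
\]
So complementation reverses the order. Two balanced sets are \emph{neighbors} if they differ in exactly one coordinate.

For $X\subseteq E$, define two signed subsets with support $X$ by
\[
 \alt(X)(i)=(-1)^{|X_n\cap[1,i)|},\qquad \co(X)(i)=(-1)^{|[1,i)\sm X_n|}\qquad(i\in X_n).
\]
Each is obtained from the other by reorienting the even elements of all petals.

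\begin{defn}
A \textbf{sign function} on a poset is a map $\sigma$ to $\{-1,0,1\}$ such that $p<q$ implies $\sigma(p)=-1$ or $\sigma(q)=1$. In other words, $\sigma$ is order-preserving and its zeros form an antichain. The \textbf{dual} of a sign function $\sigma$ on $\Omega$ is the sign function $\sigma^*(B)=-\sigma(E\sm B)$.
\end{defn}

\begin{defn}
For a sign function $\sigma$ on $\Omega$, let $\CC_\sigma$ consist of the following signed subsets and their opposites.
\begin{enumerate}
\item[(a)] $\alt(S)$, where $S\subseteq E_n$ and $|S|=r_n+2$.
\item[(b)] $\alt(S)\cup-\alt(S')$, where $S\subseteq E_n$, $S'\subseteq E_m$, $n\ne m$, $|S|=r_n+1$, and $|S'|=r_m+1$.
\item[(c)] $C_X$, where $X$ consists of a balanced set and one further element, say of $E_n$, and
\[
 C_X(i)=\begin{cases}\sigma(X-i)\alt(X)(i)&\text{if }i\in X_n,\\ \alt(X)(i)&\text{otherwise.}\end{cases}
\]
We call $E_n$ the \emph{long petal} of $X$.
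\end{enumerate}
Let $\CC^*_\sigma$ arise from $\CC_{\sigma^*}$ by reorienting the even elements of all petals.
\end{defn}

Thus the members of $\CC^*_\sigma$ of types (a) and (b) are obtained by writing $\co$ for $\alt$. Those of type (c) are the sets $\pm U_Y$, where $U_Y$ coincides with $\co(Y)$ outside the long petal $E_n$ of $Y$ and
\begin{equation}\label{eq:U}
 U_Y(i)=-\sigma\big((E\sm Y)+i\big)\co(Y)(i)\qquad(i\in Y_n).
\end{equation}
Passing from $\sigma$ to $\sigma^*$ interchanges $\CC_\sigma$ and $\CC^*_\sigma$ up to reorientation.

\begin{lem}\label{lem:CX}
Let $X$ be as in (c), with long petal $E_n$.
\begin{enumerate}
\item[(1)] If $X$ includes a zero $B$ of $\sigma$, then $C_X=\alt(B)$. Otherwise $\supp{C_X}=X$.
\item[(2)] For each $\eta\in\{-1,1\}$, the set $C_X$ includes $\eta\alt(X_n)$ or includes $\alt(B)$ for some $B\in\Omega$ with $\eta\sigma(B)\le0$. In particular, it includes $\alt(B)$ for some $B\in\Omega$.
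\item[(3)] If $X=B\cup B'$ for neighbors with $\sigma(B)=-1$ and $\sigma(B')=1$, then $C_X=\alt(B)\cup\alt(B')$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $X_n=\{i_0<\dots<i_r\}$. Then $X-i_0>\dots>X-i_r$. So the sequence of values $\sigma(X-i_l)$ consists of a possibly empty block of $1$s, at most one $0$, and a possibly empty block of $-1$s. On $X_n$, the set $\alt(X-i_l)$ coincides with $\alt(X)$ before $i_l$ and with $-\alt(X)$ after $i_l$. This gives (1). In (2), the first option holds if all values equal $\eta$. Otherwise take $B=X-i_l$ for the first $l$ with a value $\le0$ if $\eta=1$, and for the last $l$ with a value $\ge0$ if $\eta=-1$. In (3), we have $B'=X-i_l$ and $B=X-i_{l+1}$ for some $l$, so $C_X$ includes both $\alt(B')$ and $\alt(B)$.
\end{proof}

\subsection{Every Sign Function Yields Orthogonality}

\begin{lem}\label{lem:count}
Let $S,T\subseteq E_n$ and $\delta,\varepsilon\in\{-1,1\}$, and suppose that $\delta\alt(S)$ and $\varepsilon\co(T)$ disagree nowhere. For $0\le i\le2r_n$, let $h(i)=|S\cap[1,i]|+|T\cap[1,i]|-i$.
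\begin{enumerate}
\item[(1)] If $\delta\varepsilon=-1$, then $h\le0$.
\item[(2)] If $\delta\varepsilon=1$, then $h\le1$. If in addition $h(2r_n)\ge0$, then $h\ge0$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $h(0)=0$, and $h$ changes by at most one in each step. It increases at $i$ only if $i\in S\cap T$. The product of the two signs at such an $i$ is $\delta\varepsilon(-1)^{h(i-1)}$, and it must be $1$. So in case (1), $h$ cannot step from $0$ to $1$. In case (2), it can step neither from $1$ to $2$ nor from $-1$ to $0$.
\end{proof}

\begin{prop}\label{prop:orth}
Each $C\in\CC_\sigma$ is orthogonal to each $U\in\CC^*_\sigma$.
\end{prop}
\begin{proof}
By symmetry, it suffices to refute the assumption that $C\cap U\ne\emptyset$ while $C$ and $U$ disagree nowhere. In a petal $E_n$ that both meet, they include sets $\pm\alt(S)$ and $\pm\co(T)$ with $|S|,|T|\ge r_n$. If one of them has type (a) or both have type (b), we can achieve $|S|+|T|\ge2r_n+2$, contrary to Lemma~\ref{lem:count}. Suppose that one has type (b) and the other type (c). The latter includes $\pm\alt$ or $\pm\co$ of a balanced set. So in one of the two petals met by the former, we have $\delta\varepsilon=-1$ and $h(2r_n)=1$, again a contradiction.

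We may thus assume that $C=C_X$ and $U=-\eta U_Y$ for some $\eta\in\{-1,1\}$. Let $E_n$ and $E_k$ be the long petals of $X$ and $Y$. Apply Lemma~\ref{lem:CX}(2) with this $\eta$ to $\sigma,X$ and to $\sigma^*,Y$. Since $U$ includes $-\eta\co$ of a balanced set, Lemma~\ref{lem:count}(1) rules out $\eta\alt(X_n)\subseteq C$. Since $C$ includes $\alt$ of a balanced set, it also rules out $-\co(Y_k)\subseteq U$. Hence there are $B,B'\in\Omega$ with
\[
 \alt(B)\subseteq C,\qquad-\eta\co(E\sm B')\subseteq U,\qquad\eta\sigma(B)\le0\le\eta\sigma(B').
\]
Lemma~\ref{lem:count}, applied in each petal, gives $B\ge B'$ if $\eta=1$ and $B\le B'$ if $\eta=-1$. As $\sigma$ is a sign function, this forces $B=B'$ and $\sigma(B)=0$. By Lemma~\ref{lem:CX}(1), the supports of $C$ and $U$ are then $B$ and $E\sm B$, which are disjoint.
\end{proof}

\subsection{Pivots Yield the Painting Property}
For $A\subseteq\pm E$, let $\Omega(A)=\{B\in\Omega\mid\alt(B)\subseteq A\}$. Membership in $\Omega(A)$ is a separate condition on each coordinate of $B$, namely $(-1)^{l-1}b_{n,l}\in A$. So $\Omega(A)$ is closed under coordinatewise minima and maxima. If it is non-empty, it has a least and a greatest element.

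\begin{defn}
A sign function $\sigma$ on $\Omega$ \textbf{has pivots} if each set $\Omega(A)$ on which $\sigma$ is not constant contains two neighbors with different values.
\end{defn}

\begin{prop}\label{prop:4P}
If $\sigma$ and $\sigma^*$ have pivots, then $\CC_\sigma,\CC^*_\sigma$ is a 4P-orientation of a matroid $M_\sigma$ on $E$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:orth}, at most one alternative of (4P) holds for a painting $(A,x)$. We show that at least one does. Let $x\in\{+e,-e\}$ with $e\in E_k$.

\emph{Step 1: simplifying the petal $E_k$.} We use the usual inductive step for painting lemmas. Suppose that neither alternative holds, and let $y\in A-x$ with $-y\notin A$. Then neither alternative holds for at least one of the paintings $(A\sm\{y\},x)$ and $(A\cup\{-y\},x)$. Otherwise the first would have a witness in $\CC^*_\sigma$ and the second a witness in $\CC_\sigma$, both containing $-y$, and these would share $x$ and disagree nowhere. So we may assume that every element of $E_k-e$ is red or green.

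Passing to $\sigma^*$ if necessary, we may assume that at least $r_k$ of these $2r_k-1$ elements are red. If more than $r_k$ are red, a member of $\CC^*_\sigma$ of type (a) fits $(A^\circ,x)$. So let exactly $r_k$ be red. Let $T$ consist of $e$ and the red elements of $E_k$, and let $S$ consist of $e$ and the green ones. Then $\alt(S)(e)=\co(T)(e)$. Replacing $(A,x)$ by $(-A,-x)$ if necessary, we may assume that
\[
 x\in\alt(S)\subseteq A\quad\text{and}\quad x\in\co(T)\subseteq A^\circ.
\]
Every $B\in\Omega(A)$ satisfies $B_k=S$, so $\alt(B)$ fits $(A,x)$.

\emph{Step 2: the case $\Omega(A)=\emptyset$.} Scan a petal $E_m$ with $m\ne k$ from left to right. Select $i$ if $(-1)^li\in A$, where $l$ is the number of elements selected before $i$. The selected set $S'$ satisfies $\alt(S')\subseteq A$ and $-\co(E_m\sm S')\subseteq A^\circ$. If $\Omega(A)=\emptyset$, then $|S'|<r_m$ for some $m$. Let $T'$ consist of the first $r_m+1$ elements of $E_m\sm S'$. Then $\co(T)\cup-\co(T')$ fits $(A^\circ,x)$.

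\emph{Step 3: zeros and pivots.} If $\Omega(A)$ contains a zero of $\sigma$, or if $\sigma$ is not constant on $\Omega(A)$, then Lemma~\ref{lem:CX}(1) or (3) provides a member of $\CC_\sigma$ that fits $(A,x)$.

\emph{Step 4: the remaining case.} Now $\Omega(A)\ne\emptyset$, and $\sigma$ has a constant value $\eta\ne0$ on it. Suppose first that
\begin{equation}\label{eq:ray}
 \eta\alt(L)\subseteq A\quad\text{for some $m\ne k$ and some $L\subseteq E_m$ with $|L|=r_m+1$.}
\end{equation}
Remove from $L$ its last element if $\eta=1$ and its first element if $\eta=-1$. The result is $B_m$ for some $B\in\Omega(A)$. Among the balanced subsets of $X=B\cup L$, the set $B$ is the least if $\eta=1$ and the greatest if $\eta=-1$. So all of them have value $\eta$, and $C_X$ fits $(A,x)$.

Suppose now that \eqref{eq:ray} fails. Let $B$ be the least element of $\Omega(A)$ if $\eta=1$ and the greatest if $\eta=-1$. We claim that $-\eta\co(E_m\sm B_m)\subseteq A^\circ$ for all $m\ne k$. Otherwise $\eta(-1)^li\in A$ for some $i\in E_m\sm B_m$, where $l=|B_m\cap[1,i)|$. If $\eta=1$, then either $l=r_m$ and $B_m+i$ satisfies \eqref{eq:ray}, or replacing $b_{m,l+1}$ by $i$ gives a smaller element of $\Omega(A)$. If $\eta=-1$, then either $l=0$ and $B_m+i$ satisfies \eqref{eq:ray}, or replacing $b_{m,l}$ by $i$ gives a larger element of $\Omega(A)$. This proves the claim. Let $Y=(E\sm B)+e$, so that $Y_k=T$. By \eqref{eq:U}, we have $-\eta U_Y(e)=\co(T)(e)$. All other elements of $T$ are red in $A$, so $-\eta U_Y$ fits $(A^\circ,x)$. This proves (4P).

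\emph{Step 5: the matroid.} We verify (VM) for $\langle\CC_\sigma\rangle$. Let $\ex(X)=\sum_n\max(0,|X_n|-r_n)$. A set $X$ is dependent if and only if $\ex(X)\ge2$, or $X$ properly includes a balanced set, or $X$ is a zero of $\sigma$. Given an independent set $I\subseteq X$, choose $J$ with $I\subseteq J\subseteq X$ and
\[
 |J_n|=\max\big(|I_n|,\min(r_n,|X_n|)\big)\quad\text{for all }n.
\]
Then $\ex(J)=\ex(I)\le1$. If $J$ is dependent, remove from it one element of $J\sm I$. It then includes no balanced set and is independent. In either case, adding three further elements of $X$ raises $\ex$ to at least 2. So $J$ extends to a maximal independent subset of $X$.

Theorems~\ref{thm:crypto} and \ref{thm:dual} now yield a matroid $M_\sigma$. Distinct supports of members of $\CC_\sigma$ are incomparable by Lemma~\ref{lem:CX}(1), so these supports are exactly its circuits. The same holds for $\CC^*_\sigma$ and the cocircuits.
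\end{proof}

\subsection{A Wild FP-Oriented Matroid}
Constant sign functions trivially have pivots. With petals of size two, they give orientations of the infinite free spike.

\begin{thm}\label{thm:wild}
Let $r_n=1$ for all $n$, and let $\sigma$ be constant with value $\eta\ne0$. Then $M_\sigma$ is wild, and $\CC_\sigma,\CC^*_\sigma$ is an FP-orientation of it.
\end{thm}
\begin{proof}
Each set $X$ as in (c) is both a circuit and a cocircuit, so $M_\sigma$ is wild. Since $\sigma^*$ is constant as well, it suffices by (K4) to find a tight circuit for each painting $(A,x)$ that is fitted by some circuit. Let $G$ be the green set.

Suppose first that a finite circuit $C$ fits $(A,x)$. Apply (K5) to the painting $(C\sm\pm G,x)$ of the finite minor $(M_\sigma/G)|(\supp{C}\sm G)$. A cocircuit as in the second alternative would lift to a cocircuit of $M_\sigma$ that is not orthogonal to $C$. A circuit as in the first alternative lifts to a tight circuit.

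So suppose that no finite circuit fits. After negating the painting if necessary, some $C_X$ fits it. Let $E_j$ be the long petal of $X$, and let $E_k=\{e,e'\}$ with $x\in\{+e,-e\}$. We choose a petal $E_n$ with $\eta\alt(E_n)\subseteq A$ as follows.
\begin{enumerate}
\item If some petal is entirely green, let $E_n$ be such a petal. Since no circuit on $E_k\cup E_n$ fits, $e'$ is not green and $j\ne k$. In particular, $x=+e$.
\item If no petal is entirely green but $e'$ is green, let $n=k$. One of $\pm\alt(E_k)$ fits $(A,x)$. It is $\eta\alt(E_k)$, either because $j=k$ or because no circuit on $E_k\cup E_j$ fits.
\item Otherwise let $n=j$.
\end{enumerate}
For $m\ne n$, choose $t_m\in E_m$ with $+t_m\in A$, green if possible, and with $t_k=e$ if $k\ne n$. Let $X'=E_n\cup\{t_m\mid m\ne n\}$. Then $C_{X'}$ fits $(A,x)$. In the second and third case, $G\subseteq X'$, so $C_{X'}$ is tight. In the first case, each petal included in $X'\cup G$ is entirely green. So each circuit inside $X'\cup G$ either lies in $G$, or meets every petal and thus includes $X'\sm G$. Again $C_{X'}$ is tight.
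\end{proof}

\section{A 4P-Orientable Matroid that is not FP-Orientable}\label{sec:counter}
We look for a sign function that has pivots, all of which are hidden in a suitable minor. To this end, we assign a level to each petal of a balanced set. Passing to a neighbor changes the level by at most one, whereas exchanging the first element of a petal for the last one can change it by $r_n$. Our sign function will be sensitive to small steps but blind to finitely many large ones.

\subsection{Levels}
Let $\Lambda=\prod_{n\in P}\{0,\ldots,r_n\}$, ordered coordinatewise. The \emph{level} $\ell(B)\in\Lambda$ of $B\in\Omega$ is given by
\[
 \ell(B)(n)=|\{l\mid b_{n,l}\ge2l\}|.
\]
The map $\ell$ is order-preserving. Exactly one of $B_n$ and $E_n\sm B_n$ has at least $l$ elements in $[1,2l-1]$, so
\begin{equation}\label{eq:compl}
 \ell(E\sm B)(n)=r_n-\ell(B)(n).
\end{equation}
Let $K_n=\{1,3,\ldots,2r_n-1,2r_n\}\subseteq E_n$, and list its elements in decreasing order as $p_{n,0},\ldots,p_{n,r_n}$. Let $K=\bigcup_nK_n$. For $f\in\Lambda$, put
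\[
 T_f=\{p_{n,f(n)}\mid n\in P\},\qquad B_f=K\sm T_f.
\]
The sets $B_f$ are the balanced subsets of $K$, and $\ell(B_f)=f$.

Fix an enumeration of the coordinates $(n,l)$ by $\NN$. The corresponding lexicographic order $\prec$ on $\Omega$ is a linear order extending $<$.

\begin{defn}
Let $\rho$ be a sign function on $\Lambda$. For $B\in\Omega$ of level $f$, let $\sigma_\rho(B)=\rho(f)$ if $\rho(f)\ne0$. If $\rho(f)=0$, let $\sigma_\rho(B)$ be $-1$, $0$, or $1$ according as $B\prec B_f$, $B=B_f$, or $B\succ B_f$.

We call $\rho$ \textbf{sensitive} if each interval $[f^-,f^+]$ of $\Lambda$ on which $\rho$ is not constant contains two points that have different values and differ in only finitely many coordinates.
\end{defn}

\begin{lem}\label{lem:levels}
The map $\sigma_\rho$ is a sign function whose zeros are the sets $B_f$ with $\rho(f)=0$. If $\rho$ is sensitive, then $\sigma_\rho$ and $\sigma_\rho^*$ have pivots.
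\end{lem}
\begin{proof}
The first statement holds because $\ell$ is order-preserving and $\prec$ extends $<$. Write $\sigma=\sigma_\rho$. A \emph{track} is a product $\Gamma=\prod_n\Gamma_n\subseteq\Omega$, where $\Gamma_n$ is a chain of $r_n$-subsets of $E_n$ in which the levels of consecutive members differ by at most one. We claim that a track on which $\sigma$ is not constant contains two sets that have different values and differ in only finitely many petals.

Suppose that $\Gamma$ is a counterexample, with least element $B^-$ and greatest element $B^+$. It contains no zero of $\sigma$, since changing a zero in one petal gives a comparable set and hence a non-zero value. So $\sigma(B^-)=-1$ and $\sigma(B^+)=1$. Suppose that some $B\in\Gamma$ has a level $f$ with $\rho(f)=0$, and say $\sigma(B)=-1$; the other case is symmetric. Replacing one petal of $B$ by that of $B^+$ cannot raise the level, since the value would become $1$. Hence $\ell(B^+)=f$ and $B^+\succ B_f$. This inequality is decided by finitely many coordinates. So replacing finitely many petals of $B$ by those of $B^+$ gives the value $1$, a contradiction. It follows that $\sigma=\rho\circ\ell$ on $\Gamma$. But $\ell$ maps $\Gamma$ petal by petal onto $[\ell(B^-),\ell(B^+)]$, which contradicts the sensitivity of $\rho$. This proves the claim. By \eqref{eq:compl}, the complements of the members of a track form a track, so the claim holds for $\sigma^*$ as well.

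Now suppose that $\sigma$ or $\sigma^*$ is not constant on $\Omega(A)$. Then it takes different values at the least element $B^-$ and the greatest element $B^+$ of $\Omega(A)$. In each petal, pass from $B^-$ to $B^+$ by replacing the coordinates one at a time, starting with the last. This defines a track inside $\Omega(A)$. The two sets provided by the claim are joined within this track by a finite sequence of neighbors, and two consecutive terms have different values.
\end{proof}

\subsection{A Sensitive Sign Function}
For $f\in\prod_{n\in\NN}\{0,\ldots,n\}$, consider the integer intervals $(n-f(n),n]$ for $n\in\NN$. We call $f$ a \emph{cover} if their union is $\NN$, and a \emph{partition} if in addition they are pairwise disjoint. For $k\in\NN$, let $z_k(n)=n$ for $n<k$ and $z_k(n)=n-k$ for $n\ge k$. Define
\[
 \kappa(f)=\begin{cases}0&\text{if $f$ is a partition or one of the $z_k$,}\\ 1&\text{if $f$ is a cover but not a partition,}\\ -1&\text{otherwise.}\end{cases}
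\]

\begin{lem}\label{lem:kappa}
The map $\kappa$ is a sensitive sign function.
\end{lem}
\begin{proof}
The intervals of $z_k$ cover $\NN-k$, and they cover $k+1$ more than once. Raising any coordinate of $z_k$ covers $k$. So each point strictly above a cover or a $z_k$ is a cover but not a partition. Hence $\kappa$ is a sign function.

Suppose that $\kappa$ is not constant on $[f^-,f^+]$. If this interval contains a zero, then changing one coordinate of that zero changes the value. Otherwise $f^+$ is a cover, and $f^-$ leaves some $k$ uncovered. The coordinatewise minimum $g$ of $f^+$ and $z_k$ lies in $[f^-,f^+]$. It leaves $k$ uncovered but covers all larger numbers. So raising finitely many coordinates of $g$ to those of $f^+$ changes the value from $-1$ to $1$.
\end{proof}

If $f(n)\in\{0,n\}$ for all $n$, then $\kappa(f)$ is $1$ or $-1$ according as $f$ has infinite or finite support. This is the blindness to large steps that we are after. In order to force it upon every orientation, we add small petals that create further zeros. Let
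\[
 Q=\{s,\ast\}\cup\{(a,b)\in\ZZ^2\mid0\le a<b\},\qquad P=\NN\mathbin{\dot\cup}Q\mathbin{\dot\cup}\{t\},
\]
where $s,\ast,t$ are new symbols. Let $r_n=n$ for $n\in\NN$ and $r_n=1$ for all other $n\in P$. For $f\in\Lambda$, put $Q(f)=\{q\in Q\mid f(q)=1\}$ and, with $\sgn(\infty)=1$,
\[
 \rho(f)=\begin{cases}
 -1&\text{if }Q(f)\subseteq\{s\},\\
 \kappa(f|_\NN)&\text{if $Q(f)=\{\ast\}$ and $f(t)=0$,}\\
 \sgn\big(\sum_{n\in\NN}f(n)+(b-a)f(t)-b\big)&\text{if }Q(f)=\{(a,b)\},\\
 1&\text{otherwise.}
 \end{cases}
\]

\begin{lem}\label{lem:rho}
The map $\rho$ is a sensitive sign function.
\end{lem}
\begin{proof}
Let $f<g$. If $Q(f)=\emptyset$, then $\rho(f)=-1$. If $|Q(g)|\ge2$, then $\rho(g)=1$. Otherwise $Q(f)=Q(g)=\{q\}$, and for each $q$ the definition and Lemma~\ref{lem:kappa} give $\rho(f)=-1$ or $\rho(g)=1$.

Suppose that within $[f^-,f^+]$, changing finitely many coordinates never changes $\rho$. We show that $\rho$ is constant there. If $|Q(f^+)|\ge2$, each point has a finite change of value $1$. If $|Q(f^+)|\le1$ and $Q(f^-)=\emptyset$, each point has a finite change of value $-1$. So assume that $Q(f)=\{q\}$ on the whole interval. The case $q=s$ is trivial. If $q=(a,b)$, then raising finitely many coordinates of $f^-$ attains the value $\rho(f^+)$. If $q=\ast$, then either $f^+(t)=1$ and each point has a finite change of value $1$, or Lemma~\ref{lem:kappa} applies.
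\end{proof}

\subsection{Elimination Fails in a Contraction of Every Orientation}

\begin{thm}\label{thm:main}
There are a matroid $M$ on a countable set $E$ and a set $G\subseteq E$ with the following properties.
\begin{enumerate}
\item[(1)] $M$ has a 4P-orientation.
\item[(2)] For every orthogonal orientation of $M$, the induced orientation of $M/G$ violates (E).
\end{enumerate}
In particular, $M$ is not FP-orientable, (4P) does not imply (FA), and (4P) is not inherited by minors.
\end{thm}
\begin{proof}
Let $M=M_{\sigma_\rho}$ for the function $\rho$ just defined, and let
\[
 G=\{p_{n,j}\mid n\in\NN,\ 0<j<n\}.
\]
Statement (1) follows from Lemmas~\ref{lem:rho} and \ref{lem:levels} and Proposition~\ref{prop:4P}. The final assertions follow from (1), (2), and (K3). To prove (2), fix an arbitrary orthogonal orientation of $M$. From now on, all signs refer to this orientation.

All circuits below lie in $K$, so only the \emph{trace} of a cocircuit, its intersection with $K$, matters. Recall that the zeros of $\sigma_\rho$ are the sets $B_z$ with $\rho(z)=0$, and that $|E_n\sm K_n|=r_n-1$. The definition of $M$ therefore provides the following circuits and traces.
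\begin{itemize}
\item For $n\ne m$, the set $K_n\cup K_m$ is a circuit. Any two elements of $K_n$ together with any two elements of $K_m$ form a trace.
\item If $\rho(z)=0$, then $B_z$ is a circuit and $T_z$ is a trace.
\item If no zero of $\rho$ coincides with $f$ outside the coordinate $n$, then $B_f\cup K_n$ is a circuit.
\item If $f,f'$ differ in exactly one coordinate and are not zeros of $\rho$, then $T_f\cup T_{f'}$ is a trace.
\end{itemize}

\emph{Step 1: normalization.} Let $e=p_{s,0}$. For each $n\ne s$, take the signed circuit on $K_s\cup K_n$ that is positive at $e$, and reorient elements of $K_n$ so that it becomes negative on $K_n$. This does not affect (2). Orthogonality to these circuits has two consequences.
\begin{enumerate}
\item[($\alpha$)] A signed cocircuit that avoids $K_s$ and meets $K_n$ in exactly two elements has opposite signs at them.
\item[($\beta$)] If $\rho(z)=0$, then $z(s)=0$, and a signed cocircuit with trace $T_z$ has constant sign on $T_z$.
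\end{enumerate}

\emph{Step 2: the signs within a petal.} Let $n\in\NN$ and $0\le a<b\le n$. Define $z,z'\in\Lambda$ by
\[
 Q(z)=Q(z')=\{(a,b)\},\qquad(z(n),z(t))=(b,0),\qquad(z'(n),z'(t))=(a,1),
\]
with all other coordinates in $\NN$ equal to $0$. Both are zeros of $\rho$. A signed circuit $D$ on $B_z$ meets $T_{z'}$ exactly in $p_{n,a}$ and $p_{t,1}$. By ($\beta$), it has opposite signs at these two elements. Let $W$ be a signed cocircuit with trace $\{p_{n,a},p_{n,b},p_{t,0},p_{t,1}\}$. It meets $D$ in the same two elements. Together with ($\alpha$), this gives
\[
 W(p_{t,1})=W(p_{n,a})=-W(p_{n,b}).
\]
Now let $C$ be a signed circuit inside $K$ with $C(p_{t,0})=0$ and $C(p_{t,1})=1$ that omits exactly the element $p_{n,j}$ from $K_n$. Orthogonality to the cocircuits $W$ with $j\in\{a,b\}$ yields
\begin{equation}\label{eq:rigid}
 C(p_{n,i})=\sgn(i-j)\qquad(0\le i\le n).
\end{equation}

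\emph{Step 3: the signs at $e$.} Call $f\in\Lambda$ a \emph{corner} if $Q(f)=\{\ast\}$, $f(t)=0$, and $f(n)\in\{0,n\}$ for all $n\in\NN$. For a corner $f$, the set $B_f$ is independent and includes $G$, and $B_f+e=B_f\cup K_s$ is a circuit. Let $C_f$ be its signing with $C_f(p_{t,1})=1$. We claim that
\begin{equation}\label{eq:tail}
 C_f(e)=\begin{cases}1&\text{if $f$ has infinite support,}\\-1&\text{if $f$ has finite support.}\end{cases}
\end{equation}
Choose a zero $z$ of $\rho$ that coincides with $f$ outside $\NN$ as follows. If $f$ has infinite support, let $z|_\NN$ be the partition whose non-empty intervals end at the elements of the support of $f|_\NN$. Then $z<f$. If $f$ has finite support, let $z|_\NN=z_k$ for some $k$ beyond the support of $f|_\NN$. Then $z>f$. The circuit $C_f$ meets $T_z$ in $e$ and in the elements $p_{n,z(n)}$ with $z(n)\ne f(n)$. By \eqref{eq:rigid}, it is negative at all the latter elements in the first case, and positive at all of them in the second. So ($\beta$) and orthogonality give \eqref{eq:tail}.

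\emph{Step 4: the failure of elimination.} Let $f_0$ and $f_1$ be the least and the greatest corner. The restrictions of $C_{f_0}$ and $C_{f_1}$ to $E\sm G$ are signed circuits of $M/G$. They are both positive at $p_{t,1}$, and they disagree at $e$. Suppose that (E) holds in $M/G$. Then $M/G$ has a signed circuit $C'$ with $p_{t,1}\in\supp{C'}\subseteq(B_{f_0}\cup B_{f_1})\sm G$ which, by \eqref{eq:rigid}, satisfies
\begin{equation}\label{eq:ends}
 C'(p_{n,0})\le0\le C'(p_{n,n})\qquad(n\in\NN).
\end{equation}
Let $C$ be a signed circuit of $M$ with $C\sm\pm G=C'$. It meets $E_t$ in exactly one element, so its support has type (c) and includes a balanced set. Hence $\supp{C'}$ includes $B_f\sm G$ for some corner $f$. As this set is independent in $M/G$, the support of $C'$ even includes $(B_f\cup K_n)\sm G$ for some $n\in\NN$.

Changing the coordinate $n$ of $f$ never produces a zero of $\rho$. Indeed, on $\NN$ the result either has finite support or covers every number infinitely often. So $B_f\cup K_n$ is a circuit of $M$ including $G$, and $(B_f\cup K_n)\sm G$ is a circuit of $M/G$. It follows that $\supp{C}=B_f\cup K_n$.

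We may assume that $f(n)=0$. Let $f'$ be the corner that differs from $f$ only in $n$, and let $U$ be a signed cocircuit with trace $T_f\cup T_{f'}$. It meets $C$ exactly in $p_{n,0}$ and $p_{n,n}$, so \eqref{eq:ends} gives $U(p_{n,0})=U(p_{n,n})$. It meets $C_f$ exactly in $e$ and $p_{n,n}$, and it meets $C_{f'}$ exactly in $e$ and $p_{n,0}$. By \eqref{eq:rigid}, we have $C_f(p_{n,n})=1$ and $C_{f'}(p_{n,0})=-1$. Orthogonality now yields $C_f(e)=-C_{f'}(e)$. Since $f$ and $f'$ differ in only one coordinate, this contradicts \eqref{eq:tail}.
\end{proof}

\begin{rem}
In \cite[Remark 5.7]{BHK}, it is asked whether (FA) can be weakened by dropping the requirement that the signed subsets considered be supported on circuits and cocircuits of the minor. The weakened axiom is (4P), by the equivalence of (2) and (3) in Theorem~\ref{thm:crypto}. So the requirement can be dropped for tame matroids, but not in general.
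\end{rem}

\section{Classes of Orientable Matroids: Overview}\label{sec:overview}
Call a matroid \emph{vector orientable} if it underlies a vector system. For the classes of underlying matroids, we have shown that
\begin{center}
FP-orientable $\subsetneq$ 4P-orientable $\subsetneq$ vector orientable $\subseteq$ orthogonally orientable.
\end{center}
Table~\ref{tab:overview} lists where the individual relations are established.

\begin{table}[ht]
\centering
\begin{tabular}{p{0.66\textwidth}p{0.24\textwidth}}
\toprule
\textbf{Statement}&\textbf{Reference}\\
\midrule
The first two classes have the same tame members&Theorem~\ref{thm:tame}\\
The first inclusion is proper&Theorem~\ref{thm:main}\\
The third class includes the second one and all finitary or cofinitary members of the fourth&Proposition~\ref{prop:finitary}\\
The infinite uniform matroids of rank 2 lie in the third class but not in the second&Proposition~\ref{prop:finitary}, Lemma~\ref{lem:rank2}\\
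The fourth class includes the third&Theorem~\ref{thm:dual}\\
All four classes contain wild matroids&Theorem~\ref{thm:wild}\\
\bottomrule
\end{tabular}
\caption{Relations between the four classes}\label{tab:overview}
\end{table}

We have not been able to decide whether the last inclusion is proper.

\begin{qstn}
Is every orthogonally orientable matroid vector orientable? Is this true at least for tame matroids?
\end{qstn}

\begin{thebibliography}{99}
\bibitem{BK} A.~Bachem and W.~Kern. \emph{Linear Programming Duality: An Introduction to Oriented Matroids}. Springer, 1992.
\bibitem{OM} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, and G.~M.~Ziegler. \emph{Oriented Matroids}. Second edition, Cambridge University Press, 1999.
\bibitem{BL} R.~G.~Bland and M.~Las Vergnas. Orientability of matroids. \emph{J. Combin. Theory Ser. B} 24 (1978), 94--123.
\bibitem{BCdet} N.~Bowler and J.~Carmesin. Infinite matroids and determinacy of games. arXiv:1301.5980.
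\bibitem{BCwild} N.~Bowler and J.~Carmesin. Matroids with an infinite circuit-cocircuit intersection. \emph{J. Combin. Theory Ser. B} 107 (2014), 78--91.
\bibitem{BCex} N.~Bowler and J.~Carmesin. An excluded minors method for infinite matroids. \emph{J. Combin. Theory Ser. B} 128 (2018), 104--113. Numbering as in arXiv:1212.3939.
\bibitem{BHK} N.~Bowler, W.~Hochst\"attler, and S.~Kaspar. On the possibilities of defining infinite oriented matroids. arXiv:2603.15843, 2026.
\bibitem{BJ} N.~Bowler and A.~Jo\'o. Circuit-partition of infinite matroids. arXiv:2406.12811.
\bibitem{BDKPW} H.~Bruhn, R.~Diestel, M.~Kriesell, R.~Pendavingh, and P.~Wollan. Axioms for infinite matroids. \emph{Adv. Math.} 239 (2013), 18--46.
\bibitem{HK} W.~Hochst\"attler and S.~Kaspar. Orthogonality axioms for infinite oriented matroids. Technical Report feu-dmo040.15, FernUniversit\"at in Hagen, 2015.
\bibitem{Karp} S.~N.~Karp. Sign variation, the Grassmannian, and total positivity. arXiv:1503.05622.
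\bibitem{Minty} G.~J.~Minty. On the axiomatic foundations of the theories of directed linear graphs, electrical networks and network-programming. \emph{J. Math. Mech.} 15 (1966), 485--520.
\bibitem{Oxley} J.~Oxley. \emph{Matroid Theory}. Second edition, Oxford University Press, 2011.
\bibitem{SS} D.~J.~Shoesmith and T.~J.~Smiley. \emph{Multiple-Conclusion Logic}. Cambridge University Press, 1978.
\bibitem{Wenzel} W.~Wenzel. Dual pairs of matroids with coefficients in finitary fuzzy rings of arbitrary rank. Preprint, Universit\"at Leipzig.
\end{thebibliography}

\end{document}
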